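\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{letterq}[letterthm]{Question}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\II}{{\rm II}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\law}{\operatorname{law}}

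\begin{document}

\title{Stability and infinite products of equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marrakchi showed that a product of two non-stable ergodic p.m.p.\ equivalence relations does not absorb the hyperfinite relation. We extend this theorem from the hyperfinite relation to arbitrary infinite products: if $\cS$ is not stable and $\cR \times \cS \cong \prod_n \cT_n$, then some tail $\prod_{n>N} \cT_n$ is a direct factor of $\cR$. Nothing is assumed about $\cR$ or the $\cT_n$, and the assumption on $\cS$ is necessary. When the $\cT_n$ are not stable, we also show that $\cS$ splits off a finite subproduct, up to amplification. This reduces the isomorphism problem for infinite products of non-stable relations to finite products.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cR_0$ be the ergodic hyperfinite equivalence relation of type $\II_1$. Following Jones and Schmidt \cite{JS87}, an ergodic p.m.p.\ equivalence relation is called \emph{stable} when it is isomorphic to its product with $\cR_0$. Marrakchi proved in \cite[Theorem B]{Ma18} that a product of two non-stable relations is never stable. Now $\cR_0$ is the product of infinitely many copies of the two-point relation. His theorem thus says that a non-stable factor cannot help another relation to absorb this particular infinite product. Our main result is that the same holds for every infinite product, amenable or not.

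In what follows, \emph{relation} means ergodic p.m.p.\ countable equivalence relation, and finite relations are allowed (the notations are collected at the end of this introduction).

\begin{letterthm} \label{tails}
Let $\cR$, $\cS$ and $\cT_n$, $n \in \N$, be relations such that
$$ \cR \times \cS \cong \prod_{n \in \N} \cT_n. $$
If $\cS$ is not stable, then there are an integer $N$ and a relation $\cV$ such that
$$ \cR \cong \cV \times \prod_{n > N} \cT_n. $$
\end{letterthm}

Since $\cT_0$ is arbitrary, the theorem applies to any infinite product that is a direct factor of $\cR \times \cS$. Its hypothesis cannot be weakened: for any stable $\cS$, the conclusion fails when $\cR$ is a point, $\cT_0=\cS$ and the other $\cT_n$ have two points. Taking all the $\cT_n$, $n \geq 1$, equal gives an absorption theorem.

\begin{lettercor} \label{absorption}
Let $\cR$, $\cS$ and $\cT$ be relations, with $\cS$ not stable. Then
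$$ \cR \times \cS \cong \cR \times \cS \times \cT^{\N} \quad \text{if and only if} \quad \cR \cong \cR \times \cT^{\N}. $$
\end{lettercor}

The case where $\cT$ has two points is \cite[Theorem B]{Ma18}. A second consequence concerns relations that cannot be obtained by stabilizing a non-stable one. Building on \cite{Po10}, Marrakchi showed in \cite[Corollary G]{Ma18} that an infinite tensor product of non-Gamma $\II_1$ factors has no McDuff decomposition. For equivalence relations, non-amenability is enough.

\begin{lettercor} \label{no_decomposition}
Let $\cT_n$, $n \in \N$, be relations, infinitely many of which are non-amenable. If $\prod_n \cT_n \cong \cS \times \cR_0$, then $\cS \cong \prod_n \cT_n$.
\end{lettercor}

Theorem \ref{tails} locates the tail of the product inside $\cR$. One would also like to locate $\cS$ inside the head, and so obtain a common refinement of the two decompositions. We write $\approx$ for isomorphism up to amplification.

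\begin{letterq} \label{question}
In Theorem \ref{tails}, can $N$ and $\cV$ be chosen so that, in addition,
$$ \prod_{n \leq N} \cT_n \approx \cV \times \cS \; ? $$
\end{letterq}

We do not know the answer in full generality, but we settle two cases.

\begin{letterthm} \label{exchange}
Question \ref{question} has a positive answer if none of the $\cT_n$ is stable. It also has a positive answer, for arbitrary $\cT_n$, if $\cS$ is strongly ergodic.
\end{letterthm}

It follows that two infinite products of non-stable relations are isomorphic only when they differ by a regrouping of finite blocks. This is reminiscent of Glimm's classification of UHF algebras.

\begin{lettercor} \label{classification}
Let $\cS_n$ and $\cT_n$, $n \in \N$, be non-trivial non-stable relations. Then $\prod_n \cS_n \cong \prod_n \cT_n$ if and only if there are relations $\cV_j$, $j \in \N$, with $\cV_0$ trivial, and two partitions $(I_k)_{k \in \N}$ and $(J_k)_{k \in \N}$ of $\N$ into finite intervals, such that
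$$ \forall k \in \N, \quad \prod_{n \in I_k} \cS_n \approx \cV_{2k} \times \cV_{2k+1} \quad \text{and} \quad \prod_{n \in J_k} \cT_n \approx \cV_{2k+1} \times \cV_{2k+2}. $$
Moreover, two non-trivial non-stable relations $\cS$ and $\cT$ satisfy $\cS^{\N} \cong \cT^{\N}$ if and only if each is, up to amplification, a direct factor of a finite power of the other.
\end{lettercor}

Apart from \cite{Ma18}, the closest earlier results are those of Ioana and Spaas \cite[Theorem G]{IS19} and of Spaas \cite{Sp23}. They concern a hyperfinite tail, and they recover $\cS$ from $\cS \times \cR_0$ when $\cS$ is strongly ergodic, respectively when its full group has no non-trivial central sequence. For von Neumann algebras, Isono \cite{Is19} proved unique prime factorization for infinite tensor products of factors taken from a specific class. The relations in our statements need not belong to any such class, and they may have non-trivial central sequences.

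We now describe the methods. The only external input of substance is the local characterization of stability from \cite{Ma18}, which we apply to slices of the full pseudo-group as in that paper. There, it is enough to find a non-commuting pair of central sequences, since the Jones--Schmidt criterion then produces the factor $\cR_0$. No such criterion is at hand for a non-amenable tail $\cT$, so we construct the splitting directly. We show that projecting an element of $[\cT]$ onto the direction of $\cR$ gives a map which is injective on a large set, uniformly over $[\cT]$. Averaging along an ergodic element turns these maps into a partial flip between two copies of $\cT$ which does not move the $\cS$-coordinate. For Theorem \ref{exchange}, we add a doubling trick and a separability argument. Flips and separability are used in a similar spirit by Isono and Marrakchi \cite{IM22} to study tensor decompositions of full factors. The form of our statements is modeled on the slender abelian groups of \L o\'s and on the exchange property of Crawley and J\'onsson \cite{CJ64}.

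\subsection*{Notations}
All Borel spaces are standard. A relation is \emph{trivial} if its space is a point. The product $\prod_n \cT_n$ lives on the product probability space; two sequences are equivalent if their coordinates are equivalent and all but finitely many are equal. We write $\cT_{\leq N}$ and $\cT_{>N}$ for the partial products.

A \emph{corner} is a restriction to a non-null set. For ergodic nonsingular equivalence relations, $\cA \approx \cB$ means that $\cA$ and $\cB$ have isomorphic corners. We freely use the following consequences of Dye's theorem. If two relations satisfy $\cA \approx \cB$, then $\cA \times \cR_0 \cong \cB \times \cR_0$, and if moreover $\cA$ is stable, then $\cA \cong \cB$. A product of infinitely many non-trivial relations is stable, because each of them has a non-trivial finite direct factor.

The full group and the full pseudo-group of $\cR$ are $[\cR]$ and $[[\cR]]$. For $v,v' \in [[\cR]]$, the number $\|v-v'\|_2^2$, computed in the von Neumann algebra of $\cR$ \cite{FM77}, is the measure of the symmetric difference of the two graphs. The space $[[\cR]]$ is separable for $\|\cdot\|_2$. We view $[[\cR]]$ and $[[\cS]]$ as commuting subsets of $[[\cR \times \cS]]$.

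\tableofcontents

\section{Charts of an equivalence relation}

We will compare product decompositions that are only defined up to amplification and inner perturbation. This section sets up a language for doing so. The symbol $\sim$ stands for any of the equivalence relations under consideration.

Let $\cE$ be a relation on $(P,m)$. A \emph{morphism} is a Borel map $f$ from $P$ to a space carrying a countable Borel equivalence relation, such that $p \sim q$ implies $f(p) \sim f(q)$ on a conull set. A tuple of morphisms is a morphism into the product. The \emph{image} $f(\cE)$ is the target equivalence relation, where a set is declared null if its saturation is null for $\law(f)=f_*m$. It is ergodic and nonsingular. For morphisms $f,f',g$, we write:
\begin{itemize}
\item $f' \preceq f$ if $f(p) \sim f(q)$ implies $f'(p) \sim f'(q)$, for $p,q$ in a conull set;
\item $f \equiv f'$ if $f \preceq f'$ and $f' \preceq f$;
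\item $f \perp g$ if $\law(f,g)$ is absolutely continuous with respect to a product measure, or equivalently with respect to $\law(f) \otimes \law(g)$.
\end{itemize}
Since $f(\cE) \times g(\cE)$ is ergodic, we have $f \perp g$ if and only if $(f,g)(\cE)=f(\cE) \times g(\cE)$.

If $P' \subset P$ is non-null, then almost every point is equivalent to a point of $P'$. Hence a morphism defined on $P'$ extends to $P$, uniquely up to pointwise equivalence. For the same reason, images and the conditions $\preceq$ and $\perp$ can all be read off from the restrictions to $P'$. We will use this without further comment.

A pair $(f,g)$ is a \emph{chart} if $f \perp g$ and $\id_P \preceq (f,g)$. It is a \emph{decomposition} if it is a measure preserving isomorphism from $\cE$ onto a product of two relations. Every decomposition is a chart.

\begin{lem} \label{criterion}
Let $f$ and $f'$ be morphisms, and let $G$ be a countable group generating the target equivalence relation of $f$. Let $p \in P$ be random with law $m$, and let $\gamma \in G$ be independent of $p$, with a law of full support. Let $p^*$ be a conditionally independent copy of $p$ given $\gamma f(p)$. The following are equivalent:
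\begin{itemize}
\item[$(\rm i)$] $f' \preceq f$.
\item[$(\rm ii)$] $f'(p) \sim f'(p^*)$ almost surely.
\item[$(\rm iii)$] There is a Borel map $h$ such that $f'(p) \sim h(\gamma f(p))$ for all $\gamma \in G$ and a.e.\ $p$.
\end{itemize}
\end{lem}
\begin{proof}
We have $f(p) \sim f(p^*)$ almost surely and both points have law $m$, so $(\rm i) \Rightarrow (\rm ii)$. For $(\rm ii) \Rightarrow (\rm iii)$, write $p^*$ as a Borel function of $\gamma f(p)$ and of an independent uniform variable, and fix a typical value of this variable. The implication $(\rm iii) \Rightarrow (\rm i)$ is immediate.
\end{proof}

\begin{lem} \label{basic}
Let $f,f',g$ be morphisms.
\begin{itemize}
\item[$(\rm i)$] If $f' \preceq f$ and $f \perp g$, then $f' \perp g$. In particular, if $(f,g)$ is a chart and $f' \equiv f$, then $(f',g)$ is a chart.
\item[$(\rm ii)$] If $f \equiv f'$, then $f(\cE) \approx f'(\cE)$.
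\item[$(\rm iii)$] If $(f,g)$ is a chart, then $\cE \approx f(\cE) \times g(\cE)$, and there is a decomposition $(a,b)$ with $a \equiv f$ and $b \equiv g$.
\end{itemize}
\end{lem}
\begin{proof}
$(\rm i)$ By Lemma \ref{criterion}$(\rm iii)$ and the countability of the classes, there is a countable partition of $P$ on each piece of which $f'$ is a Borel function of $f$. Hence $f' \perp g$.

$(\rm ii)$ For the same reason, $f$ and $f'$ are Borel functions of one another on some non-null set. After discarding a null set, $f(p) \mapsto f'(p)$ is then an isomorphism between corners of the two images.

$(\rm iii)$ We have $\id_P \equiv (f,g)$, so $(f,g)$ maps a corner of $\cE$ isomorphically onto a corner of $f(\cE) \times g(\cE)$. This product therefore has a $\sigma$-finite invariant measure in its class. Fixing one variable in the density of this measure shows that each factor has one as well. By ergodicity, the invariant measure of the product is a product measure. Cutting down the two factors, we obtain relations $\cA$, $\cB$ and an isomorphism between corners of $\cE$ and of $\cA \times \cB$ whose coordinates are $f$ and $g$.

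If $\cE$ is of type $\II_1$, then so is $\cA$ or $\cB$. By amplifying that factor, we can arrange that the two corners have the same measure. We shrink them to measure $1/n$ and extend the isomorphism to $\cE \cong \cA \times \cB$ by using $n \times n$ matrix units on both sides. If $\cE$ is finite, then any two morphisms are equivalent and any decomposition will do.
\end{proof}

By Lemma \ref{basic}, the image of a coordinate of a chart is a p.m.p.\ relation up to $\approx$. It therefore makes sense to ask whether it is stable.

Now let $\cE=\cR \times \cS$, with coordinates $(x,y)$. If $f$ is a morphism of $\cE$, then $f_y=f(\cdot,y)$ is a morphism of $\cR$ for a.e.\ $y$. Items $(\rm ii)$ and $(\rm iii)$ of the next lemma are close to the intertwining results of \cite[Section 3]{Sp23}.

\begin{lem} \label{slices}
Let $f,f',g$ be morphisms of $\cE=\cR \times \cS$.
\begin{itemize}
\item[$(\rm i)$] Each of the sets $\{y \mid f'_y \preceq f_y\}$ and $\{y \mid f_y \perp g_y\}$ is null or conull. The first one is conull if and only if $f' \preceq (f,y)$.
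\item[$(\rm ii)$] If $(f,g)$ is a chart and $y \preceq f$, then for a.e.\ $y$, the pair $(f_y,g_y)$ is a chart of $\cR$ and $g_y(\cR)=g(\cE)$.
\item[$(\rm iii)$] If $(y,g)$ is a chart, then $g(\cE) \approx \cR$.
\end{itemize}
\end{lem}
\begin{proof}
$(\rm i)$ Take $p$ and $\gamma$ as in Lemma \ref{criterion}, and let $p^*$ be a conditionally independent copy of $p$ given $(\gamma f(p),y(p))$. The conditional probability of $f'(p) \sim f'(p^*)$ given $y$ is a measurable function of $y$. By Lemma \ref{criterion}, it equals $1$ exactly when $f'_y \preceq f_y$. So the first set is measurable. The second one is measurable because absolute continuity is a Borel condition on pairs of measures. Both sets are $\cS$-invariant, since the slices of a morphism at equivalent points are pointwise equivalent. Hence they are null or conull.

If $f' \preceq (f,y)$, then the first set is conull by Fubini's theorem. Conversely, suppose that it is conull. As in Lemma \ref{criterion}, we get a Borel map $h$ such that $f'(p) \sim h(\gamma f(p),y(p))$ for all $\gamma$ and all $p$ in an invariant conull set. Take $p,q$ in this set with $f(p) \sim f(q)$ and $y(p) \sim y(q)$. Moving $q$ in its class, we may assume that $y(q)=y(p)$. Then $f'(q) \sim h(f(q),y(p)) \sim f'(p)$.

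$(\rm ii)$ Since $(f,y) \preceq f$, Lemma \ref{basic}$(\rm i)$ gives $\law(f,y,g) \ll \law(f,y) \otimes \law(g)$. Disintegrating over $y$, we get $\law(f_y,g_y) \ll \law(f_y) \otimes \law(g)$ for a.e.\ $y$. Thus $f_y \perp g_y$, and $g_y(\cR)=g(\cE)$ because $g(\cE)$ is ergodic. Finally, $x \preceq (f,g)$ gives $\id \preceq (f_y,g_y)$ by $(\rm i)$.

$(\rm iii)$ Apply $(\rm ii)$ with $f=y$. The slices $f_y$ are constant, so $\id \equiv g_y$ and $\cR \approx g_y(\cR)=g(\cE)$.
\end{proof}

\section{A local criterion for splitting off a direct factor}

We recall the local characterization of stability. The following is the implication $(\rm iv) \Rightarrow (\rm i)$ of \cite[Theorem 2.1]{Ma18}, in contrapositive form. For a finite relation, it holds trivially with $K=[[\cS]]$.

\begin{thm}[Marrakchi] \label{gap}
If $\cS$ is a non-stable relation, then there are a finite set $K \subset [[\cS]]$ and an integer $\kappa \geq 1$ such that
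\begin{equation} \label{gap_ineq}
\forall v \in [[\cS]], \quad \|vv^*-v^*v\|_2^2 \leq \kappa \sum_{u \in K} \|vu-uv\|_2^2.
\end{equation}
\end{thm}

We call $(K,\kappa)$ a \emph{gap pair} for $\cS$. Given two decompositions
$$ \cE=\cR \times \cS=\cU \times \cT, $$
we say that $\cS$ is \emph{almost contained} in $\cU$ if there are a gap pair $(K,\kappa)$ for $\cS$ and elements $u' \in [[\cU]]$, one for each $u \in K$, such that
\begin{equation} \label{almost}
\kappa \sum_{u \in K} \|u-u'\|_2^2 \leq \frac{1}{100}.
\end{equation}

This section is devoted to the following local version of Theorem \ref{tails}. Its first item says that $\cT$ can be moved so that it no longer acts on the $\cS$-coordinate.

\begin{thm} \label{local}
Let $\cE=\cR \times \cS=\cU \times \cT$ be two decompositions, with coordinates $(x,y)$ and $(w,z)$ respectively. Suppose that $\cS$ is almost contained in $\cU$. Then:
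\begin{itemize}
\item[$(\rm i)$] There is a morphism $w'$ such that $(w',z)$ is a chart and $y \preceq w'$.
\item[$(\rm ii)$] We have $z \preceq (x,w)$.
\end{itemize}
\end{thm}

We keep these hypotheses until the end of the section. Let $(X,\mu)$, $(Y,\nu)$, $(W,\eta)$ and $(Z,\zeta)$ be the spaces of $\cR$, $\cS$, $\cU$ and $\cT$. We identify the space $(P,m)$ of $\cE$ with an invariant conull Borel subset of $X \times Y$, and also with one of $W \times Z$, in such a way that the two product relations agree everywhere on $P$. A point is written $(x,y)$ in the first coordinate system and $\langle w,z \rangle$ in the second.

For $p,q \in P$, exchange the $Z$-coordinates by setting
$$ p'=\langle w(p),z(q) \rangle, \qquad q'=\langle w(q),z(p) \rangle. $$
Let $\Sigma$ be the Borel set of all $(p,q) \in P \times P$ such that $p',q' \in P$ and
\begin{equation} \label{sigma}
y(p)=y(q), \qquad x(p')=x(q), \qquad x(q')=x(p).
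\end{equation}
Thus $\Sigma$ consists of the pairs with the same $Y$-coordinate for which exchanging the $Z$-coordinates exchanges the $X$-coordinates. The key lemma shows that there are many such pairs.

\begin{lem} \label{horizontal}
For every $k \in [\cT]$, there is $\theta \in [[\cE]]$ with $m(\dom \theta) \geq \frac45$ such that
$$ \forall p \in \dom \theta, \quad (p,\theta p) \in \Sigma \quad \text{and} \quad z(\theta p)=kz(p). $$
\end{lem}
\begin{proof}
Define $k^\flat : P \to P$ by $k^\flat p=(x(kp),y(p))$. We have $k^\flat p \sim p$, but $k^\flat$ need not be injective.

Let $B \subset Z$ be a Borel set, and let $v \in [[\cT]] \subset [[\cE]]$ be the restriction of $k$ to $B$. Since $v$ commutes with $[[\cU]]$, we have $\|vu-uv\|_2 \leq 2\|u-u'\|_2$ for $u \in K$. By \eqref{almost},
\begin{equation} \label{uniform}
\kappa \sum_{u \in K} \|vu-uv\|_2^2 \leq \frac{1}{25}.
\end{equation}
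For $r=(x_1,x_2) \in \cR$, define the slice $v_r \in [[\cS]]$ by
$$ v_r y_1=y_2 \iff v(x_1,y_1)=(x_2,y_2). $$
For $u \in [[\cS]]$, we have $(vu)_r=v_ru$ and $(uv)_r=uv_r$. If $\tilde\mu$ is the canonical $\sigma$-finite measure on $\cR$, this gives
$$ \|vu-uv\|_2^2=\int_{\cR} \|v_ru-uv_r\|_2^2 \rd\tilde\mu(r). $$

Say that $p \in \dom v$ is \emph{regular} if $y(p) \in \ran v_r$, where $r=(x(p),x(vp))$. By \eqref{gap_ineq} and \eqref{uniform}, the non-regular points of $\dom v$ have measure
$$ \int_{\cR} \nu(\dom v_r \setminus \ran v_r) \rd\tilde\mu(r) \leq \int_{\cR} \|v_rv_r^*-v_r^*v_r\|_2^2 \rd\tilde\mu(r) \leq \frac{1}{25}. $$
If $p$ is regular, then $k^\flat p=v(x(p),y_1)$ for some $y_1 \in Y$. This has two consequences:
\begin{equation} \label{regular}
x(k^{-1}k^\flat p)=x(p) \quad \text{and} \quad k^{-1}z(k^\flat p) \in B.
\end{equation}

Taking $B=Z$, we see that the equality in \eqref{regular} holds outside a set of measure at most $\frac{1}{25}$. The second part of \eqref{regular} shows that, for every $B$,
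$$ m\big(\{p \mid z(p) \in B, \ k^{-1}z(k^\flat p) \notin B\}\big) \leq \frac{1}{25}. $$
Fix a finite partition of $Z$ and average this inequality over all unions $B$ of cells. If $z(p)$ and $k^{-1}z(k^\flat p)$ lie in different cells, then $p$ is counted for a quarter of the sets $B$. Using an increasing sequence of partitions that separates points, we conclude that
$$ m\big(\{p \mid z(k^\flat p) \neq kz(p)\}\big) \leq \frac{4}{25}. $$

Let $\theta$ be the restriction of $k^\flat$ to the set where $x(k^{-1}k^\flat p)=x(p)$ and $z(k^\flat p)=kz(p)$. This set has measure at least $\frac45$. If $q=\theta p$, then $p'=kp$ and $q'=k^{-1}q$, so \eqref{sigma} holds. Moreover, $p=(x(k^{-1}q),y(q))$. Hence $\theta$ is injective and $\theta \in [[\cE]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
First, we construct a non-zero finite measure $\lambda$ on $\Sigma$ such that
\begin{equation} \label{marginals}
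\text{the laws of } (p,z(q)) \text{ and of } (q,z(p)) \text{ under } \lambda \text{ are at most } m \otimes \zeta.
\end{equation}
Equip $X$, $Y$, $W$ and $Z$ with compact metrizable topologies generating their Borel structures. By Lusin's theorem, there is a compact set $C \subset W \times Z$, contained in $P$, such that $m(C) \geq \frac{9}{10}$ and such that $x$ and $y$ are continuous on $C$. The set
$$ \Sigma_C=\{(p,q) \in \Sigma \mid p,q,p',q' \in C\} $$
is compact.

Choose an ergodic transformation $k \in [\cT]$ (see \cite[Theorem 3.5]{Ke10}). Let $\theta_j$ be given by Lemma \ref{horizontal} applied to $k^j$. Push $m|_{\dom \theta_j}$ forward by $p \mapsto (p,\theta_jp)$, and let $\lambda_j$ be the restriction of the resulting measure to $\Sigma_C$. The four points $p$, $q=\theta_jp$, $p'=k^jp$ and $q'=k^{-j}\theta_jp$ are images of $p$ under measure preserving injections. Hence
$$ \lambda_j(\Sigma_C) \geq \frac45-\frac{4}{10}=\frac25. $$
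Let $\lambda$ be a weak$^*$ limit point of $\frac1n \sum_{j=1}^n \lambda_j$. It is non-zero because $\Sigma_C$ is compact. For a continuous function $F \geq 0$ on $(W \times Z) \times Z$, we have
\begin{align*}
\int F(p,z(q)) \rd\lambda_j(p,q) &\leq \int F(p,k^jz(p)) \rd m(p), \\
\int F(q,z(p)) \rd\lambda_j(p,q) &\leq \int F(q,k^{-j}z(q)) \rd m(q).
\end{align*}
By the ergodic theorem, the Ces\`aro means of both right-hand sides converge to $\int F \rd(m \otimes \zeta)$. This proves \eqref{marginals}.

Next, we disintegrate $\lambda$ along the map $(p,q) \mapsto z(q)$, with respect to $\zeta$. By \eqref{marginals}, we find a point $z_0 \in Z$ and a non-zero measure $\lambda^0$ on the compact set
$$ \Sigma^0=\{(p,q) \in \Sigma_C \mid z(q)=z_0\} $$
under which the laws of $p$ and of $q'=\langle w(q),z(p) \rangle$ are both at most $m$. On $\Sigma^0$, the equations \eqref{sigma} give
\begin{align}
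q &= \big(x\langle w(p),z_0 \rangle, \ y(p)\big), \label{forward} \\
p &= \big(x(q'), \ y\langle w(q'),z_0 \rangle\big). \label{backward}
\end{align}
All the points appearing in these formulas belong to $P$. By \eqref{forward}, the point $p$ determines $q$, hence $q'$, and the class of $p$ determines the class of $q'$. By \eqref{backward}, the same is true in the other direction. So $\Phi : p \mapsto q'$ is a Borel bijection between two subsets of $P$ which preserves equivalence in both directions. We restrict $\Phi$ to the set where the law of $p$ under $\lambda^0$ has positive density with respect to $m$. It then becomes a nonsingular isomorphism between two corners of $\cE$.

Finally, put $w'=w \circ \Phi$ and extend it to a morphism on $P$. Since $z \circ \Phi=z$, we have $\Phi=\langle w',z \rangle$ on $\dom \Phi$, so $(w',z)$ is a chart. By \eqref{backward}, we have $y(p)=y\langle w'(p),z_0 \rangle$ on $\dom \Phi$, so $y \preceq w'$. This proves $(\rm i)$.

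Formula \eqref{backward} also shows that, for $q'$ in the non-null set $\ran \Phi$, the classes of $x(q')$ and $w(q')$ determine the class of $p$. They therefore determine the class of $z(p)=z(q')$. This proves $(\rm ii)$.
\end{proof}

\section{Proof of Theorem \ref{tails}}

We will apply Theorem \ref{local} to infinite products in the following form.

\begin{lem} \label{tail_chart}
Let $(f,g)$ be a chart of $\cE=\prod_n \cT_n$ such that $f(\cE)$ is not stable. Then, for all large enough $N$, there is a morphism $w$ such that
$$ (w,z) \text{ is a chart}, \qquad f \preceq w, \qquad w(\cE) \approx \cT_{\leq N}, $$
where $z$ is the projection onto $\cT_{>N}$.
\end{lem}
\begin{proof}
By Lemma \ref{basic}, we may assume that $(f,g)$ is a decomposition. Fix a gap pair for $f(\cE)$.

The union of the sets $[[\cT_{\leq N}]]$ is dense in $[[\cE]]$. Indeed, every element of $[[\cE]]$ is a countable disjoint union of restrictions of elements of $\bigcup_N [\cT_{\leq N}]$. To approximate it, keep finitely many pieces, approximate their domains by sets depending on finitely many coordinates, and remove the overlaps of the domains and of the ranges.

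Hence $f(\cE)$ is almost contained in $\cT_{\leq N}$ for all large $N$, and Theorem \ref{local}$(\rm i)$ provides $w$. Lemma \ref{slices}$(\rm iii)$, applied to $\cE=\cT_{\leq N} \times \cT_{>N}$, gives $w(\cE) \approx \cT_{\leq N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
If all but finitely many $\cT_n$ are trivial, take $N$ large and $\cV=\cR$. Otherwise, every tail $\cT_{>N}$ is stable.

Let $(x,y)$ be the coordinates of $\cE=\cR \times \cS$. Lemma \ref{tail_chart}, applied to the chart $(y,x)$, gives $N$ and a chart $(w,z)$ with $y \preceq w$, where $z$ is the projection onto $\cT_{>N}$. By Lemma \ref{slices}$(\rm ii)$, for a.e.\ $y$, the pair $(w_y,z_y)$ is a chart of $\cR$ and $z_y(\cR)=\cT_{>N}$. By Lemma \ref{basic}, there is a relation $\cV \approx w_y(\cR)$ such that $\cR \approx \cV \times \cT_{>N}$. The right-hand side is stable, so $\cR \cong \cV \times \cT_{>N}$.
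\end{proof}

\begin{proof}[Proof of Corollary \ref{absorption}]
If $\cR$ absorbs $\cT^{\N}$, then so does $\cR \times \cS$. For the converse, apply Theorem \ref{tails} with $\cT_0=\cR \times \cS$ and $\cT_n=\cT$ for $n \geq 1$. We get
$$ \cR \cong \cV \times \cT^{\N} \cong \cV \times \cT^{\N} \times \cT^{\N} \cong \cR \times \cT^{\N}, $$
as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{no_decomposition}]
If $\cS$ were not stable, then some tail $\cT_{>N}$ would be a direct factor of $\cR_0$ by Theorem \ref{tails}. All the $\cT_n$ with $n>N$ would then be amenable. So $\cS$ is stable, and $\cS \cong \cS \times \cR_0 \cong \prod_n \cT_n$.
\end{proof}

\section{An approach to Question \ref{question}}

The proof of Theorem \ref{tails} produces a whole family of charts $(w_y,z_y)$ of $\cR$. To answer Question \ref{question}, we look for a single morphism of $\cR$ that can replace $w_y$ for almost every $y$. The first lemma shows that two nearby decompositions can exchange their non-stable factors.

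\begin{lem} \label{transverse}
Let $\cE=\cA \times \cB=\cA' \times \cB'$ be two decompositions, with coordinates $(a,b)$ and $(a',b')$. If each of $\cA$ and $\cA'$ is almost contained in the other, then $(a,b')$ is a chart.
\end{lem}
\begin{proof}
Since $\cA$ is almost contained in $\cA'$, Theorem \ref{local}$(\rm i)$ gives a chart $(f,b')$ with $a \preceq f$. Hence $a \perp b'$ by Lemma \ref{basic}$(\rm i)$. Since $\cA'$ is almost contained in $\cA$, Theorem \ref{local}$(\rm ii)$ gives $b \preceq (b',a)$. Hence $\id \preceq (a,b')$.
\end{proof}

To use this lemma, we need to know that the relations $w_y(\cR)$ are not stable. This is the purpose of the next two lemmas. Recall that a finite product of non-stable relations is not stable, by \cite[Theorem B]{Ma18} or by Corollary \ref{absorption}.

\begin{lem} \label{descend}
Let $(f,g)$ and $(f',g')$ be charts of a relation $\cE$, with $f' \preceq f$. If $f(\cE)$ is not stable, then neither is $f'(\cE)$.
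\end{lem}
\begin{proof}
We may assume that $(f',g')$ is a decomposition. Suppose that $f'(\cE)$ is stable. Splitting $\cR_0$ off this factor, we write $\cE=\prod_n \cT_n$, where $\cT_n$ has two points for $n \geq 1$ and the projection $z$ onto any tail $\cT_{>N}$ satisfies $z \preceq f'$. For large $N$, Lemma \ref{tail_chart} gives a chart $(w,z)$ with $z \preceq f' \preceq f \preceq w$. Then $z \perp z$ by Lemma \ref{basic}$(\rm i)$. This is impossible, because $\law(z)$ has no atom.
\end{proof}

\begin{lem} \label{fibers}
Let $\cE=\cR \times \cS \cong \prod_n \cT_n$, where $\cS$ and all the $\cT_n$ are non-stable. Let $(w,z)$ be a chart of $\cE$ such that $y \preceq w$ and $w(\cE)$ is not stable. Then $w_y(\cR)$ is not stable for a.e.\ $y$.
\end{lem}
\begin{proof}
Let $\cS'$ be a second copy of $\cS$, with coordinate $y'$, and put
$$ \cR'=\cR \times \cS', \qquad \cE'=\cE \times \cS'=\cR' \times \cS. $$
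The point of this doubling is that $\cR' \cong \prod_n \cT_n$. Through this isomorphism, we regard $\cE'$ as the infinite product $(\cS \times \cT_0) \times \cT_1 \times \cT_2 \times \cdots$.

The pair $((w,y'),z)$ is a chart of $\cE'$. The image of its first coordinate is $w(\cE) \times \cS'$, which is not stable. By Lemma \ref{tail_chart}, there are an integer $M$ and a chart $(f,z')$ of $\cE'$ with $(w,y') \preceq f$, where $z'$ is the projection of $\cR'$ onto $\cT_{>M}$. In particular, $z'$ does not depend on $y$, and $y \preceq (w,y') \preceq f$.

By Lemma \ref{slices}, for a.e.\ $y$, the pairs $(f_y,z')$ and $((w_y,y'),z_y)$ are charts of $\cR'$, and $(w_y,y') \preceq f_y$. Lemma \ref{slices}$(\rm iii)$, applied to $\cR'=\cT_{\leq M} \times \cT_{>M}$, shows that $f_y(\cR') \approx \cT_{\leq M}$, which is not stable. By Lemma \ref{descend}, the image $w_y(\cR) \times \cS'$ of $(w_y,y')$ is not stable. Hence $w_y(\cR)$ is not stable.
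\end{proof}

\begin{proof}[Proof of Theorem \ref{exchange}]
We may again assume that infinitely many $\cT_n$ are non-trivial. Let $\cE=\cR \times \cS$ act on $(X \times Y,\mu \otimes \nu)$. As in the proof of Theorem \ref{tails}, for every large $N$ we have a chart $(w,z)$ with $y \preceq w$ and $w(\cE) \approx \cT_{\leq N}$, where $z$ is the projection onto $\cT_{>N}$. For a.e.\ $y$, the pair $(w_y,z_y)$ is a chart of $\cR$ and $z_y(\cR)=\cT_{>N}$. We claim that, for a suitable $N$, there is a morphism $a$ of $\cR$ such that
\begin{equation} \label{claim}
(a,z_y) \text{ is a chart of } \cR \text{ for a.e. } y.
\end{equation}

First, suppose that none of the $\cT_n$ is stable. By Lemmas \ref{basic} and \ref{fibers}, for a.e.\ $y$ we can choose a decomposition $\cR=\cA^y \times \cB^y$, with coordinates $a^y \equiv w_y$ and $b^y \equiv z_y$, such that $\cA^y$ is not stable. Choose also a gap pair $(\{u^y_1,\dots,u^y_{d(y)}\},\kappa(y))$ for $\cA^y$. These choices need not be measurable in $y$.

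Since $[[\cR]]$ is separable, we can split the set of these $y$ into countably many parts, on each of which $d$ and $\kappa$ are constant and
$$ \kappa \sum_{i=1}^d \|u_i^{y_1}-u_i^{y_2}\|_2^2 \leq \frac{1}{100} \quad \text{for all } y_1,y_2 \text{ in the part.} $$
One part $Y_0$ is not contained in a null set. Pick $y_0 \in Y_0$ and put $a=a^{y_0}$. For $y \in Y_0$, Lemma \ref{transverse} shows that $(a,b^y)$ is a chart, and therefore so is $(a,z_y)$. By Lemma \ref{slices}$(\rm i)$, the set of all $y$ for which $(a,z_y)$ is a chart is null or conull. It contains $Y_0$, so \eqref{claim} holds.

Next, suppose that $\cS$ is strongly ergodic. Then there are a finite set $L \subset [\cS]$ and $\varepsilon>0$ such that every $A \subset Y$ with $\sum_{u \in L} \nu(u^{-1}A \triangle A)<\varepsilon$ satisfies $\nu(A)<\frac14$ or $\nu(A)>\frac34$. By the density of $\bigcup_N [[\cT_{\leq N}]]$, we can choose $N$ so large that
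$$ \sum_{u \in L} \nu\big(\{y \mid z(x,uy) \neq z(x,y)\}\big)<\varepsilon $$
for all $x$ in a non-null set. For such $x$, the law of $z(x,\cdot)$ gives every Borel set a mass less than $\frac14$ or more than $\frac34$. Every finite partition then has a cell of mass more than $\frac34$, so this law has an atom $h(x)$ of mass at least $\frac34$.

If $x_1 \sim x_2$ are two such points, then $z(x_1,y)=h(x_1)$ and $z(x_2,y)=h(x_2)$ for a non-null set of $y$, so $h(x_1) \sim h(x_2)$. Testing on the non-null set where $z=h(x)$, we get $z \preceq x$. By Lemma \ref{criterion}$(\rm iii)$, almost all the slices $z_y$ are pointwise equivalent to a single map. So \eqref{claim} holds with $a=w_{y_0}$, for a typical $y_0$.

Finally, we deduce the theorem from \eqref{claim}. By Lemma \ref{basic}, there is a relation $\cV \approx a(\cR)$ with $\cR \approx \cV \times \cT_{>N}$. Since the tail is stable, we get $\cR \cong \cV \times \cT_{>N}$.

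By \eqref{claim} and Lemma \ref{slices}$(\rm i)$, we have $x \preceq (a,z,y)$, hence $\id \preceq ((a,y),z)$. Moreover, for a.e.\ $y$,
$$ \law(a,z_y) \ll \law(a) \otimes \law(z_y) \ll \law(a) \otimes \law(z). $$
Integrating over $y$ gives $\law(a,y,z) \ll \law(a) \otimes \nu \otimes \law(z)$. Thus $((a,y),z)$ is a chart of $\cE$. Lemma \ref{slices}$(\rm iii)$, applied to $\cE=\cT_{\leq N} \times \cT_{>N}$, now yields
$$ \cT_{\leq N} \approx (a,y)(\cE)=a(\cR) \times \cS \approx \cV \times \cS, $$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
Suppose that $\prod_n \cS_n \cong \prod_n \cT_n$. Put $I_0=\{0\}$ and $\cV_1=\cS_0$, so that $\cS_{>0} \times \cV_1 \cong \prod_n \cT_n$. Theorem \ref{exchange} gives an interval $J_0=\{0,\dots,N\}$ and a relation $\cV_2$ such that
$$ \prod_{n \in J_0} \cT_n \approx \cV_1 \times \cV_2 \quad \text{and} \quad \cS_{>0} \cong \cV_2 \times \cT_{>N}. $$
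By the first formula, $\cV_2$ is not stable. So Theorem \ref{exchange} applies to the second formula. It gives an interval $I_1=\{1,\dots,M\}$ and a relation $\cV_3$ such that
$$ \prod_{n \in I_1} \cS_n \approx \cV_2 \times \cV_3 \quad \text{and} \quad \cT_{>N} \cong \cV_3 \times \cS_{>M}. $$
Again $\cV_3$ is not stable, and we continue by induction. All the intervals are non-empty, so each of the two families covers $\N$.

Conversely, suppose that the $\cV_j$, $I_k$ and $J_k$ exist. Since $\prod_n \cS_n$ is stable and $\cR_0 \cong \cR_0^{\N}$, we have
$$ \prod_n \cS_n \cong \prod_k \Big( \cR_0 \times \prod_{n \in I_k} \cS_n \Big) \cong \prod_k (\cR_0 \times \cV_{2k} \times \cV_{2k+1}) \cong \cR_0 \times \prod_j \cV_j. $$
The same computation gives $\prod_n \cT_n \cong \cR_0 \times \prod_j \cV_j$.

In the last assertion, the condition is necessary by Theorem \ref{exchange}. If a finite power of $\cT$ is isomorphic to $\cS \times \cV$ up to amplification, then, as above, $\cT^{\N} \cong \cR_0 \times \cS^{\N} \times \cV^{\N}$. Hence $\cT^{\N} \cong \cT^{\N} \times \cS^{\N}$. Exchanging the roles of $\cS$ and $\cT$, we see that the condition is sufficient.
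\end{proof}

\begin{rem}
When $\cR$ and $\cS$ are both stable, $\cR \times \cS$ may absorb $\cT^{\N}$ although neither factor does. Let $\cA$ and $\cB$ be the relations given by Bernoulli shifts of $\mathrm{SL}_3(\mathbf{Z})$ and of the free group $\mathbf{F}_2$. They are strongly ergodic, hence not stable. The direct factors of finite powers of $\cA$ have property (T), while those of finite powers of $\cB$ have the Haagerup property. These properties are invariant under amplification and are incompatible in type $\II_1$. By Theorem \ref{exchange}, $\cB$ is not a direct factor of $\cR=\cA^{\N}$, and $\cA$ is not a direct factor of $\cS=\cB^{\N}$. It remains to take $\cT=\cA \times \cB$.
\end{rem}

\end{document}
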